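\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\calO}{\mathcal O}
\newcommand{\olO}{\overline{\mathcal O}}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
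\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title{A reconstruction theorem for affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isomorphisms between the affine Grassmannians of simply connected, absolutely almost simple groups over an arbitrary field. In particular, the ind-scheme determines the group, including its inner form, and the Satake category depends only on the pointed ind-scheme. For $\SL_n$ with $n\geq3$ we prove an analogue for perfect ind-schemes. It shows that the Witt vector affine Grassmannian determines the local field.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The geometric Satake equivalence extracts the dual group of a reductive group $G$ from the affine Grassmannian $\Gr_G=LG/L^+G$, cf.\ \cite{MV}. Richarz \cite{Ri} obtains it by reconstructing the root datum from the convolution product, and he recovers the Galois action when the ground field is not separably closed. His construction uses the action of the loop group. He also observes that its output depends only on the quasi-split form of $G$, although $\Gr_G$ depends on more. This leaves two questions. Is the loop group action already determined by the ind-scheme? And how much of $G$ does the ind-scheme remember?

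Let $F$ be any field, and let $G,H$ be simply connected, absolutely almost simple groups over $F$. We write $e_0$ for the base point of an affine Grassmannian. Let $\sigma$ be an $F$-algebra automorphism of $F\pot t$, and let $a:G_{F\pot t}\to H_{F\pot t}$ be an isomorphism of group schemes. They define an isomorphism of pointed ind-schemes
\[
\varphi_{a,\sigma}:\Gr_G\longrightarrow\Gr_H,\qquad g\cdot e_0\longmapsto a(\sigma(g))\cdot e_0 .
\]

\begin{thm}\label{main}
Every isomorphism of pointed ind-schemes $(\Gr_G,e_0)\to(\Gr_H,e_0)$ over $F$ equals $\varphi_{a,\sigma}$ for a unique pair $(a,\sigma)$.
\end{thm}

There is no restriction on the rank or on the characteristic. For $G=\SL_2$ the Bruhat--Tits building is a tree, so the statement cannot be deduced from the rigidity of buildings.

\begin{cor}\label{maincor}
\emph{(i)} The ind-schemes $\Gr_G$ and $\Gr_H$ are isomorphic over $F$ if and only if $G\simeq H$. The group $\Aut_F(\Gr_G)$ is generated by the translations by $G(F\rpot t)$ and the maps $\varphi_{a,\sigma}$.\smallskip\\
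\emph{(ii)} Every pointed isomorphism $\Gr_G\to\Gr_H$ induces a tensor equivalence of the Satake categories which is compatible with global cohomology.\smallskip\\
\emph{(iii)} Suppose that a pointed ind-scheme over $F$ becomes isomorphic to $(\Gr_G,e_0)$ over a finite Galois extension. Then it is isomorphic to $(\Gr_{G'},e_0)$ for a form $G'$ of $G$, unique up to isomorphism.
\end{cor}

The proof has two steps. First we recognize geodesic rays in $\Gr_G$ by means of the curves of minimal degree. Each ray defines a subspace of the tangent space at $e_0$. Then we show that the linear maps preserving all these subspaces form a ring isomorphic to $F\pot t$. Once this ring is known, the subspaces form a flag variety over it, and the flag variety determines the group.

In mixed characteristic the affine Grassmannian is available only as a perfect ind-scheme \cite{Zhu,BS}. Its tangent spaces vanish, and the degree of a curve is defined only up to a power of $p$, so both steps break down. In type $A$ we replace them by a rigidity property of surfaces. Let $k$ be a perfect field of characteristic $p$. For a complete discretely valued field $K$ with residue field $k$, denote by $\Gr^K_n$ the perfect affine Grassmannian of $\SL_n$ over $K$. It is an ind-scheme over $k$.

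\begin{thm}\label{witt}
Let $n\geq3$, and let $\varphi:\Gr_n^K\to\Gr_n^{K'}$ be an isomorphism over $k$. Then $K\simeq K'$ as valued fields. If $k$ is algebraically closed, then, up to the duality of lattices, $\varphi$ is induced by a semilinear bijection $K^n\to K'^n$.
\end{thm}

The Satake categories of the $\Gr_n^K$, for fixed algebraically closed $k$, are all equivalent. Theorem \ref{witt} says that the underlying spaces distinguish all the fields $K$.

Several ideas below have classical sources. The maps $\varphi_{a,\sigma}$ are well known, cf.\ \cite[\S 3]{Ri}. The automorphisms of finite dimensional flag varieties were determined by Chow \cite{Ch} in the classical cases and by Demazure \cite{De} in general. We use Demazure's theorem and Chow's method of maximal cliques. Ignatyev and Penkov \cite{IP} treat ind-varieties of generalized flags. Studying isomorphisms through minimal rational curves is the approach of Hwang and Mok \cite{HM}. Proposition \ref{rigid} is an analogue, for lattices, of the Schur rigidity of linear subspaces in Grassmannians, cf.\ \cite{Br}.

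The results have two limits. We do not prove Theorem \ref{witt} for $\SL_2$ or for groups of other types. Nor do we settle the harder question raised by the method of \cite{Ri}, namely which summands occur in a convolution product. The saturation conjecture of Kapovich and Millson \cite{KM} predicts the answer for simply laced groups. It is known in types $A$ and $D$ by \cite{KT,OAI}, and we were unable to prove it in general.

The paper is organized as follows. In \S\ref{grass} we collect the facts on $\Gr_G$ that we use. The two steps of the proof are carried out in \S\ref{lines} and \S\ref{tangent}. In \S\ref{recon} we prove Theorem \ref{main} over an algebraically closed field, and in \S\ref{descent} we descend to $F$. Theorem \ref{witt} is proved in \S\ref{perfect}, independently of the other sections. Appendix \ref{app} contains two lemmas on the adjoint representation.

\section{The Affine Grassmannian}\label{grass}

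In \S\ref{grass}--\S\ref{recon} the field $F=k$ is algebraically closed. We put $O=k\pot t$ and $K=k\rpot t$, and points are $k$-points. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and a Chevalley basis $e_\alpha,h_\alpha$ of $\g=\Lie(G)$. As $G$ is simply connected, the $h_\alpha$ are nonzero and span $\Lie(T)$.

Let $\theta$ be the highest root. Let $P$ be the parabolic subgroup with roots $\langle\alpha,\theta^\vee\rangle\geq0$. The Lie algebra of its unipotent radical is
\[
\fu=\bigoplus_{\langle\alpha,\theta^\vee\rangle>0}k e_\alpha .
\]
Put $Y=G/P$. For $\xi=gP$ we write $\fu_\xi=\Ad(g)\fu$.

For $n\geq0$, let $\calO_n$ be the $L^+G$-orbit of $t^{n\theta^\vee}e_0$, and let $\olO_n$ be its reduced closure. The orbit $\calO_n$ also contains $t^{-n\theta^\vee}e_0$, and
\[
\dim\calO_n=n\sum_{\alpha>0}\langle\alpha,\theta^\vee\rangle .
\]
We use the following facts.

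\begin{enumerate}
\item[(a)] The ind-scheme $\Gr_G$ is reduced, and its Picard group is infinite cyclic \cite{Fa,PR}. It is the union of the $\olO_n$, because every element of the coroot lattice is $\leq n\theta^\vee$ for large $n$.
\item[(b)] One has $\olO_1=\calO_1\cup\{e_0\}$. The $n$-fold convolution morphism of $\olO_1$ has image $\olO_n$ and is an isomorphism over $\calO_n$, cf.\ \cite[\S 4]{Ri}.
\item[(c)] The smooth locus of $\olO_n$ is $\calO_n$.
\end{enumerate}

In characteristic zero, (c) is proved in \cite{EM,MOV}. The general case follows by specialization. Indeed, by \cite{Fa} the variety $\olO_n$ is a fiber of a flat Schubert scheme over $\bbZ$. Every orbit contains a point $t^\lambda e_0$ defined over $\bbZ$, and the smooth locus of a flat family is open.

Let $\mathcal D$ be the ample determinant line bundle of the adjoint representation. Each root $\alpha$ gives a closed immersion $\Gr_{\SL_2}\to\Gr_G$. By the Dynkin index formula, cf.\ \cite{LS,Fa}, the bundle $\mathcal D$ restricts to the $d_\alpha$-th power of the Pl\"ucker line bundle, where
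\[
d_\alpha=\frac12\sum_\beta\langle\beta,\alpha^\vee\rangle^2 .
\]
We have $d_\alpha\geq d_\theta$, with equality if and only if $\alpha$ is long.

\section{Lines and Rays}\label{lines}

Two points $ge_0$ and $g'e_0$ are called \emph{collinear} if $g^{-1}g'e_0\in\calO_1$. This relation is symmetric.

\begin{lem}\label{collinear}
Every irreducible projective curve in $\Gr_G$ has $\mathcal D$-degree at least $d_\theta$. Two distinct points lie on such a curve of degree $d_\theta$ if and only if they are collinear.
\end{lem}

\begin{proof}
First let $C$ be a $T$-stable irreducible curve. The $T$-fixed points are isolated, so $T$ acts nontrivially on $C$. Hence a subtorus $S$ of codimension one fixes $C$ pointwise. By the Iwasawa decomposition, the $S$-fixed points are the points of $\Gr_M$, where $M$ is the centralizer of $S$. Thus $M$ is not a torus, and it has exactly two roots $\pm\alpha$. After a translation by $T(K)$, the curve lies in the corresponding $\Gr_{\SL_2}$.

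The degree of $C$ is therefore $d_\alpha$ times its Pl\"ucker degree, which is at least $d_\theta$. If equality holds, then $\alpha$ is long and $C$ is a Pl\"ucker line. Two distinct lattices on a Pl\"ucker line meet in colength one. So their relative position is $\alpha^\vee$, and they are collinear.

Now let $C$ be arbitrary, with two distinct points $x,y$. After a translation by $G(K)$ we may assume that both points are fixed by $T$. Apply Borel's fixed point theorem to the closure of the $T$-orbit of $C$ in the Chow variety of some $\olO_n$. We get a $T$-stable effective cycle of the same degree whose support contains $x$ and $y$. This proves the inequality. If the degree is $d_\theta$, the cycle is irreducible, and $x,y$ are collinear by the first case.

Conversely, $G(K)$ acts transitively on collinear pairs, and the Grassmannian $\Gr_{\SL_2}$ attached to $\theta$ contains a Pl\"ucker line.
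\end{proof}

For a point $x$, let $B_n(x)$ be the set of endpoints of chains $x=x_0,\ldots,x_n$ in which consecutive points are equal or collinear. By (b) we have $B_n(ge_0)=g\olO_n$. We give this closed subset its reduced scheme structure.

\begin{dfn}
A \emph{ray} is a sequence $e_0=x_0,x_1,x_2,\ldots$ such that consecutive points are collinear and $x_n$ is a smooth point of $B_n(e_0)$ for every $n$.
\end{dfn}

The Picard group has rank one, so every isomorphism $\Gr_G\to\Gr_H$ preserves the curves of minimal degree. By Lemma \ref{collinear} it preserves collinearity and the varieties $B_n(x)$. If it is pointed, it induces a bijection on rays.

\begin{lem}\label{rays}
The rays are exactly the sequences $x_n=gt^{-n\theta^\vee}e_0$ with $g\in G(O)$. Such a sequence depends only on $\xi=gP\in Y(O)$.
\end{lem}

\begin{proof}
By (c) these sequences are rays. Let $\Gamma_n\subset G(O)$ be the stabilizer of $t^{-n\theta^\vee}e_0$. It contains $P(O)$ and the congruence subgroup of level $2n$. By its Iwahori decomposition, its image modulo $t^n$ lies in $P(O/t^n)$.

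Let $(x_n)$ be a ray. By (c) we can write $x_n=g_nt^{-n\theta^\vee}e_0$ with $g_n\in G(O)$. By (b) there is only one chain of length $m$ from $e_0$ to $x_m$. Hence $g_m\in g_n\Gamma_n$ for $m\geq n$. The points $g_nP$ thus converge $t$-adically to a point $gP\in Y(O)=G(O)/P(O)$. We have $g\in g_n\Gamma_n$ for all $n$, as required.
\end{proof}

\section{The Tangent Space}\label{tangent}

The tangent space of $\Gr_G$ at $e_0$ is $\calT=\g_K/\g_O$. It is an $O$-module, but a priori the differential of an isomorphism is only $k$-linear. For $\xi\in Y(O)$, let $\calU_\xi\subset\calT$ be the image of $\fu_\xi\otimes_OK$.

\begin{lem}\label{subspaces}
Let $(x_n)$ be the ray attached to $\xi\in Y(O)$. Then
\[
\calU_\xi=\bigcup_{n\geq0}T_{e_0}B_n(x_n).
\]
In particular, rays are in bijection with the subspaces $\calU_\xi$.
\end{lem}

\begin{proof}
We may assume that $x_n=t^{-n\theta^\vee}e_0$. Then $e_0$ lies in the open orbit of the group $t^{-n\theta^\vee}L^+G\,t^{n\theta^\vee}$ on $B_n(x_n)$. So the tangent space has dimension $\dim\calO_n$. It contains the image of the Lie algebra of this group, which is
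\[
\bigoplus_{\langle\alpha,\theta^\vee\rangle>0}\bigl(t^{-n\langle\alpha,\theta^\vee\rangle}O/O\bigr)e_\alpha .
\]
The dimensions agree, and the formula follows by taking the union over $n$. The subspace $\calU_\xi$ determines $\fu_\xi$, and hence $\xi$ by Lemma \ref{scalars} (i). With Lemma \ref{rays} this gives the last assertion.
\end{proof}

The next proposition recovers the module structure of $\calT$.

\begin{prop}\label{ring}
A $k$-linear map $A:\calT\to\calT$ satisfies $A\calU_\xi\subset\calU_\xi$ for all $\xi\in Y(O)$ if and only if it is multiplication by an element of $O$.
\end{prop}

\begin{proof}
Assume that $A$ preserves every $\calU_\xi$. Let $\calU$ be the subspace attached to $\fu$, and put $N=[e_{-\theta},-]$. We have $Ne_\theta=\pm h_\theta\neq0$, and $Ne_\alpha=\pm e_{\alpha-\theta}$ if $\langle\alpha,\theta^\vee\rangle=1$. So $N$ induces an injection $\fu\to\g/\fu$ of $k$-vector spaces. Tensoring with $K/O$ gives an injection
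\begin{equation}\label{inj}
N:\calU\longrightarrow\calT/\calU .
\end{equation}

Let $u:\mathbb G_a\to\GL(\g)$ be the action of the root group of $-\theta$. For $s\in O$ and $c\in k$, the map $u(cs)^{-1}Au(cs)$ preserves $\calU$. Since $A$ is $k$-linear, this map is a polynomial in $c$. As $k$ is infinite, its linear coefficient $A\circ sN-sN\circ A$ preserves $\calU$ as well.

Let $y\in\calU$. Apply the last statement first with the scalar $1$ to the vector $sy$, and then with the scalar $s$ to the vector $y$. Modulo $\calU$ we obtain
\[
N(A(sy))\equiv A(N(sy))=A(sNy)\equiv sN(Ay)=N(sAy).
\]
By \eqref{inj} it follows that $A(sy)=sAy$.

The same argument applies to the conjugates of $A$ under $G(O)$. Thus $A$ is $O$-linear on every $\calU_\xi$. These subspaces span $\calT$ by Lemma \ref{scalars} (ii). Hence
\[
A\in\End_O(\calT)=\End_O(\g_O).
\]
This endomorphism preserves $\fu_\xi$ for all $\xi\in Y(O)=Y(K)$, and this set is Zariski dense in $Y_{\bar K}$. By Lemma \ref{scalars} (iii), applied over $\bar K$, it is a scalar. The converse is clear.
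\end{proof}

\section{The Reconstruction Theorem}\label{recon}

\begin{proof}[Proof of Theorem \ref{main} for algebraically closed $F$]
Let $\varphi:\Gr_G\to\Gr_H$ be a pointed isomorphism, and let $d\varphi:\calT_G\to\calT_H$ be its differential at $e_0$. By \S\ref{lines} and Lemma \ref{subspaces}, it carries the family of subspaces $\calU_\xi$ for $G$ bijectively onto the family for $H$.\smallskip

\noindent(1) \emph{Construction of $\sigma$.}
By Proposition \ref{ring}, conjugation by $d\varphi$ is a $k$-algebra automorphism $\sigma$ of $O$:
\begin{equation}\label{semilinear}
d\varphi\circ s=\sigma(s)\circ d\varphi\qquad(s\in O).
\end{equation}
Replacing $\varphi$ by $\varphi\circ\varphi_{1,\sigma}^{-1}$, we may assume that $d\varphi$ is $O$-linear. It then comes from an isomorphism of $O$-modules $b:\g_O\to\h_O$, where $\h=\Lie(H)$.\smallskip

\noindent(2) \emph{Construction of $a$.}
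The map $b$ carries the subspaces $\fu_\xi$ for $G$ onto those for $H$. By Zariski density this remains true over $\bar K$. By Lemma \ref{normalizer}, conjugation by $b$ maps the closed subgroup $G_{\ad,K}\subset\GL(\g_K)$ onto $H_{\ad,K}\subset\GL(\h_K)$. Passing to flat closures, we get an isomorphism $G_{\ad,O}\to H_{\ad,O}$. It lifts to an isomorphism $a:G_O\to H_O$ of the simply connected covers.

Replacing $\varphi$ by $\varphi_{a,1}^{-1}\circ\varphi$, we may assume that $G=H$ and that $b$ commutes with the adjoint action of $G_O$.\smallskip

\noindent(3) \emph{The remaining automorphism is the identity.}
As $b$ commutes with $T$, it preserves each root space, and hence $\fu_O$. As it commutes with $G(O)$, it preserves every $\fu_\xi$. By Lemma \ref{subspaces}, $\varphi$ fixes every ray. By Lemma \ref{rays} it fixes every point of every $\calO_n$. So it is the identity on each of the varieties $\olO_n$, and on $\Gr_G$ by (a).\smallskip

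\noindent(4) \emph{Uniqueness.}
The differential of $\varphi_{a,\sigma}$ is $\Lie(a)\circ\sigma$. It determines $\sigma$ by \eqref{semilinear}, and then $\Lie(a)$. Finally $\Lie(a)$ determines $a$, cf.\ the beginning of Appendix \ref{app}.
\end{proof}

\section{Galois Descent}\label{descent}

Let $F$ be arbitrary, with algebraic closure $k$.

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{recon} we have $\varphi_k=\varphi_{a,\sigma}$ for a unique pair $(a,\sigma)$ over $k\pot t$. The differential $d\varphi$ is defined over $F$. By \eqref{semilinear}, multiplication by $\sigma(t)$ preserves the $F$-structure $\h\rpot t/\h\pot t$ of the tangent space. Hence $\sigma(t)\in F\pot t$.

It follows that $\Lie(a)=d\varphi\circ\sigma^{-1}$ has its matrix entries in $F\pot t$. The morphism $\Isom(G,H)\to\Isom(\g,\h)$ to the scheme of linear isomorphisms is a closed immersion, as one checks over $k$. Therefore $a$ is defined over $F\pot t$.
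\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
(i) The group $H(F\rpot t)$ acts transitively on $\Gr_H(F)$, cf.\ \cite{Ce}. So every isomorphism becomes pointed after a translation. Now apply Theorem \ref{main}. Reducing $a$ modulo $t$ gives $G\simeq H$.

(ii) The pair $(a,\sigma)$ defines an isomorphism $LG\to LH$ which carries $L^+G$ onto $L^+H$. It identifies the equivariant perverse sheaves, the convolution diagrams and the cohomology functors. The commutativity constraint is determined by the cohomology functor \cite[Theorem 2.1]{Ri}, so it is preserved too.

(iii) Let $E/F$ be the given Galois extension. The given $F$-structure is an action of $\operatorname{Gal}(E/F)$ on $\Gr_{G,E}$ by maps $\varphi_{a_\gamma,\sigma_\gamma}\circ\gamma$. By the uniqueness in Theorem \ref{main}, these maps come from an action on the pair $(E\pot t,G_{E\pot t})$ which extends the action on $E$.

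By Galois descent, the maximal ideal of $E\pot t$ is spanned over $E$ by invariant elements. So there is an invariant uniformizer $t'$, and the ring of invariants is $F\pot{t'}$. The group $G_{E\pot t}$ descends to a semisimple group scheme $\mathcal G$ over $F\pot{t'}$. Let $G'$ be its special fiber. The scheme of isomorphisms between $\mathcal G$ and $G'_{F\pot{t'}}$ is smooth, so it has a section by Hensel's lemma. Thus the descent datum is that of $\Gr_{G'}$. Uniqueness follows from (i).
\end{proof}

\section{The Witt Vector Affine Grassmannian}\label{perfect}

Let $K$ be as in Theorem \ref{witt}, with ring of integers $O$ and uniformizer $\pi$. Let $n\geq3$. Until the last paragraph of this section, $k$ is algebraically closed.

The \emph{volume} of a lattice $L\subset K^n$ is its relative length with respect to $O^n$, so that larger lattices have larger volume. The points of $X=\Gr_n^K$ are the lattices of volume zero. Let $X_N$ be the closed subscheme of lattices with
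\[
\pi^NO^n\subset L\subset\pi^{-N}O^n .
\]
It is the perfection of a projective variety \cite{BS}. Two lattices of the same volume are \emph{adjacent} if they meet in colength one.

Let $M'\subset M$ be lattices with $M/M'\simeq k^3$. If $M$ has volume $1$, we call the set of points of $X$ between $M'$ and $M$ an \emph{$\alpha$-plane}. If $M'$ has volume $-1$, we call it a \emph{$\beta$-plane}. The group $\SL_n(K)$ acts transitively on the planes of each kind, and the duality $L\mapsto L^\vee$ interchanges the two kinds.

We use $\ell$-adic cohomology with $\ell\neq p$, and we omit Tate twists. The Iwahori orbits are perfect affine spaces \cite{Zhu}. There is one of dimension one, and there are two of dimension two. Hence
\[
\dim H^2(X)=1,\qquad \dim H^4(X)=2,
\]
and these groups agree with those of $X_N$ for large $N$. Let $\eta\in H^2(X)$ be the class of the ample determinant line bundle of \cite{BS}. For an irreducible closed surface $Z\subset X$, define a linear form $[Z]$ on $H^4(X)$ by
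\[
c|_Z=[Z](c)\cdot\eta^2|_Z .
\]
All these forms lie on the affine line of forms taking the value $1$ on $\eta^2$. Let $[\alpha]$ and $[\beta]$ be the forms attached to the two kinds of planes.

\begin{prop}\label{rigid}
One has $[\alpha]\neq[\beta]$. For every irreducible closed surface $Z\subset X$ there is a rational number $u\in[0,1]$ with
\[
[Z]=(1-u)[\alpha]+u[\beta].
\]
If $u\in\{0,1\}$, then any two distinct points of $Z$ are adjacent.
\end{prop}

\begin{proof}
Choose $N$ large, so that $X_N$ contains $Z$ and a plane of each kind. In Teichm\"uller coordinates, $V=\pi^{-N}O^n/\pi^{N+1}O^n$ is a perfect affine space. Multiplication by Teichm\"uller representatives is the usual scaling in these coordinates. Let $\bbP(V)$ be the resulting perfect projective space, with hyperplane class $h$. Consider the closed incidence scheme
\[
I=\{(L,[v]):v\in L/\pi^{N+1}O^n\}\subset X_N\times\bbP(V).
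\]
The projection $f:I\to X_N$ is proper. Its fibers are irreducible of dimension $r-1$, where $r=n(N+1)$.

By proper base change, $h^{r-1}$ trivializes the top direct image $R^{2r-2}f_*\bbQ_\ell$. We thus get an $H^*(X_N)$-linear map
\[
f_*:H^{i+2r-2}(I)\longrightarrow H^i(X_N),\qquad f_*(h^{r-1})=1,
\]
which is compatible with restriction to closed subschemes. Put $s=f_*(h^{r+1})\in H^4(X_N)$.

The preimage $I_Z$ of $Z$ is irreducible of dimension $r+1$. In its top cohomology we have
\[
h^{r+1}=c\cdot h^{r-1}\eta^2,
\]
where $c$ is a quotient of intersection numbers on a finite type model. Hence $c\in\bbQ_{\geq0}$. Moreover, $c=0$ if and only if the image $J$ of $I_Z$ in $\bbP(V)$ has dimension at most $r$. Applying $f_*$ gives $[Z](s)=c$.

For a plane, the union of its lattices is the lattice $M$ from the definition. Its volume is $1$ for an $\alpha$-plane and $2$ for a $\beta$-plane. So $\dim J=r$ in the first case and $\dim J=r+1$ in the second. This gives
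\[
[\alpha](s)=0<[\beta](s).
\]
In particular $[\alpha]\neq[\beta]$, and $u=[Z](s)/[\beta](s)$ is a nonnegative rational number. By duality, $1-u$ is nonnegative as well.

Suppose that $u=0$, so that $\dim J\leq r$. Then
\[
\dim(I_Z\times_JI_Z)\geq2(r+1)-r=r+2 .
\]
Project this fiber product to $Z\times Z$. The part over the diagonal has dimension $r+1$. If $L\cap L'$ has colength $j\geq1$ in $L$, the fiber over $(L,L')$ has dimension $r-1-j$. Since $\dim(Z\times Z)=4$, the inequality forces $j=1$ on a dense subset of $Z\times Z$. The condition $j\leq1$ is closed, so it holds everywhere. The case $u=1$ follows by duality.
\end{proof}

\begin{cor}\label{adjacent}
Every isomorphism $\varphi:\Gr_n^K\to\Gr_n^{K'}$ preserves adjacency.
\end{cor}

\begin{proof}
The map $\varphi^*$ preserves $\eta$ up to a scalar. So $\varphi$ induces an affine isomorphism between the two affine lines, carrying $[Z]$ to $[\varphi(Z)]$. In the coordinate $u$ it sends $0$ and $1$ to rational numbers, hence it is defined over $\bbQ$. It maps the set of values of $u$ for $K$ onto that for $K'$. Therefore it preserves the set $\{0,1\}$ of extreme values. Two adjacent lattices lie on an $\alpha$-plane, because $n\geq3$. Now apply Proposition \ref{rigid} to the image of this plane.
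\end{proof}

\begin{proof}[Proof of Theorem \ref{witt}]
(1) \emph{Extension to all lattices.}
Let $\Gamma_d$ be the adjacency graph on the lattices of volume $d$. It is connected. As for Grassmannians, its maximal cliques are of two kinds. A \emph{top} consists of the lattices contained in a given lattice $M$ of volume $d+1$. A \emph{star} consists of the lattices containing a given lattice $M'$ of volume $d-1$.

Two distinct maximal cliques have more than one point in common exactly when they are a top and a star with $M'\subset M$ and $M/M'\simeq k^2$. For the cliques through a given lattice $L$, this is the incidence relation between lines and hyperplanes of $L/\pi L$, which is connected for $n\geq3$. So the maximal cliques form a connected bipartite graph. An isomorphism of adjacency graphs therefore either preserves the two kinds or interchanges them.

By Corollary \ref{adjacent}, $\varphi$ is an isomorphism of the graphs $\Gamma_0$. After composing with duality, we may assume that it preserves the kinds. It then induces bijections on the lattices of volume $\pm1$. These preserve adjacency, because two such lattices are adjacent exactly when their cliques are distinct and meet. The bijection on $\Gamma_1$ preserves stars, hence also tops. Likewise, the bijection on $\Gamma_{-1}$ preserves tops, hence also stars.

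By induction, $\varphi$ extends to an isomorphism between the partially ordered sets of all lattices, and it preserves volumes. The lattice $\pi L$ is the intersection of the maximal sublattices of $L$. So we obtain an isomorphism of the Bruhat--Tits buildings.\smallskip

\noindent(2) \emph{The semilinear map.}
This isomorphism induces an isomorphism of the spherical buildings at infinity, compatibly with apartments, cf.\ \cite[Chapter 11]{AB}. As inclusions are preserved, it is a collineation $\bbP^{n-1}(K)\to\bbP^{n-1}(K')$. By the fundamental theorem of projective geometry, it is induced by a bijection $g:K^n\to K'^n$ which is semilinear with respect to a field isomorphism $\sigma:K\to K'$.

Let $v_1,\ldots,v_n$ be a basis of $K^n$, and put $v_0=v_1+\ldots+v_n$. Any $n$ of the lines $Kv_0,\ldots,Kv_n$ define an apartment. The homothety class of $\bigoplus_{i\geq1}Ov_i$ is the only vertex lying in all these $n+1$ apartments. Hence $\varphi$ sends it to the class of $\bigoplus_{i\geq1}O'g(v_i)$.

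Comparing a basis with the one in which $v_1$ is replaced by $v_1+cv_2$, we see that $c\in O$ if and only if $\sigma(c)\in O'$. So $\sigma$ respects the valuations, and $\varphi$ agrees with $g$ on homothety classes. Rescale $g$ so that $g(O^n)=\varphi(O^n)$. Then both maps preserve volumes, so they agree on all lattices. Note that $\sigma$ is uniquely determined by $\varphi$.\smallskip

\noindent(3) \emph{Descent.}
Finally let $k$ be any perfect field. Applying the above over $\bar k$, we get an isomorphism $\sigma:\breve K\to\breve K'$ of the completed maximal unramified extensions. The group $\operatorname{Gal}(\bar k/k)$ acts semilinearly on lattices, and it commutes with $\varphi$ and with duality. By the uniqueness of $\sigma$, it commutes with $\sigma$. Taking invariants gives $K\simeq K'$.
\end{proof}

\appendix

\section{The Adjoint Representation}\label{app}

We work over an arbitrary algebraically closed field, with the notation of \S\ref{grass}. The scheme theoretic kernel of the adjoint representation is the center of $G$. So $G_\ad\to\GL(\g)$ is a closed immersion. An automorphism of $G$ acts on this subgroup through conjugation by its differential. Hence $\Aut(G)\to\GL(\g)$ has trivial kernel, and it is a closed immersion too.

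\begin{lem}\label{scalars}
\emph{(i)} The map $\xi\mapsto\fu_\xi$ is a closed immersion of $Y$ into a Grassmannian of $\g$.\smallskip\\
\emph{(ii)} The vector $e_\theta$ generates the $G$-module $\g$. In particular, the $\fu_\xi$ span $\g$.\smallskip\\
\emph{(iii)} A linear endomorphism of $\g$ which preserves every $\fu_\xi$ is a scalar.
\end{lem}

\begin{proof}
(i) The scheme theoretic stabilizer of $\fu$ contains $P$. Its Lie algebra is $T$-stable. It contains no $e_{-\alpha}$ with $e_\alpha\in\fu$, because $[e_\alpha,e_{-\alpha}]=\pm h_\alpha\notin\fu$. So its Lie algebra is that of $P$, and the stabilizer equals $P$.

(ii) If $\langle\alpha,\theta^\vee\rangle=1$, then $[e_{\alpha-\theta},e_\theta]=\pm e_\alpha$. So the submodule generated by $e_\theta$ contains $\fu$. Every root is conjugate under the Weyl group to a root of $\fu$. Hence the submodule contains all $e_\alpha$, and then all $h_\alpha$.

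(iii) The endomorphisms in question form a $G$-submodule $\mathcal E\subset\End(\g)$. Let $A\in\mathcal E$ be a nonzero $B$-eigenvector. It commutes with the unipotent radical $U$ of $B$. By (ii), the lowest weight vector $e_{-\theta}$ generates $\g$ as a $U$-module, so $Ae_{-\theta}\neq0$.

The opposite subalgebra $\fu^-$ is one of the $\fu_\xi$. Therefore $Ae_{-\theta}=ce_\beta$ with $c\neq0$ and $\langle\beta,\theta^\vee\rangle<0$. Suppose that $\beta\neq-\theta$. Then $\langle\beta,\theta^\vee\rangle=-1$, and so $[e_{-\beta},e_{-\theta}]\in\fu^-$. But $-\beta$ is a positive root, which gives
\[
A[e_{-\beta},e_{-\theta}]=c\,[e_{-\beta},e_\beta]=\pm c\,h_\beta\notin\fu^- .
\]
This is a contradiction. Thus $\beta=-\theta$, and $A$ is the scalar $c$.

It follows that zero is the only maximal weight of $\mathcal E$. As the set of weights is stable under the Weyl group, zero is the only weight. So $G$ acts trivially on $\mathcal E$. Every nonzero element of $\mathcal E$ is then a $B$-eigenvector, hence a scalar.
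\end{proof}

\begin{lem}\label{normalizer}
Let $\mathcal N\subset\GL(\g)$ be the reduced subgroup of maps which permute the subspaces $\fu_\xi$. The derived group of its identity component is $G_\ad$.
\end{lem}

\begin{proof}
By Lemma \ref{scalars}, the group $\mathcal N$ acts on $Y$, and only the scalars act trivially. It is enough to show that the image of $\mathcal N^\circ$ in $\Aut(Y)$ is $G_\ad$. For then $\mathcal N^\circ=\mathbb G_m\cdot G_\ad$.

By Demazure's theorem \cite{De}, valid in all characteristics, the identity component of the automorphism group of a flag variety of $G$ is $G_\ad$, with three exceptions. These are the projective space for $\mathrm{Sp}_{2m}$, the maximal isotropic Grassmannian for $\mathrm{Spin}_{2m+1}$ (in both cases $m\geq2$), and the five dimensional quadric for $G_2$. The variety $Y$ is on this list only if $G=\mathrm{Sp}(V)$ and $Y=\bbP(V)$. This case includes $\mathrm{Spin}_5$.

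In that case $\g$ is the space of symmetric tensors in $V\otimes V$. The subspace $\fu_{[v]}$ is spanned by $v\otimes v$ and the tensors $v\otimes w+w\otimes v$ with $w\perp v$. For $[v]\neq[w]$, the intersection $\fu_{[v]}\cap\fu_{[w]}$ is nonzero if and only if $v\perp w$. So $\mathcal N$ acts on $\bbP(V)$ by projective transformations which preserve orthogonality. These lie in $\mathrm{PGSp}(V)=G_\ad$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. Brown: {\it Buildings. Theory and applications}, Graduate Texts in Math. 248, Springer (2008).

\bibitem{BS} B. Bhatt and P. Scholze: {\it Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem{Br} R. Bryant: {\it Rigidity and quasi-rigidity of extremal cycles in Hermitian symmetric spaces}, arXiv:math/0006186.

\bibitem{Ce} K. \v{C}esnavi\v{c}ius: {\it The affine Grassmannian as a presheaf quotient}, arXiv:2401.04314.

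\bibitem{Ch} W.-L. Chow: {\it On the geometry of algebraic homogeneous spaces}, Ann. of Math. (2) 50 (1949), 32--67.

\bibitem{De} M. Demazure: {\it Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977), 179--186.

\bibitem{EM} S. Evens and I. Mirkovi\'c: {\it Characteristic cycles for the loop Grassmannian and nilpotent orbits}, Duke Math. J. 97 (1999), 109--126.

\bibitem{Fa} G. Faltings: {\it Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003), 41--68.

\bibitem{HM} J.-M. Hwang and N. Mok: {\it Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1}, J. Math. Pures Appl. 80 (2001), 563--575.

\bibitem{IP} M. Ignatyev and I. Penkov: {\it Automorphism groups of ind-varieties of generalized flags}, arXiv:2106.00989.

\bibitem{KM} M. Kapovich and J. Millson: {\it Structure of the tensor product semigroup}, Asian J. Math. 10 (2006), 493--540.

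\bibitem{KT} A. Knutson and T. Tao: {\it The honeycomb model of $\GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{LS} Y. Laszlo and C. Sorger: {\it The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 499--525.

\bibitem{MOV} A. Malkin, V. Ostrik and M. Vybornov: {\it The minimal degeneration singularities in the affine Grassmannians}, Duke Math. J. 126 (2005), 233--249.

\bibitem{MV} I. Mirkovi\'c and K. Vilonen: {\it Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. (2) 166 (2007), 95--143.

\bibitem{OAI} OpenAI: {\it Tensor saturation for even spin groups}, preprint (2026), github.com/openai/math.

\bibitem{PR} G. Pappas and M. Rapoport: {\it Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008), 118--198.

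\bibitem{Ri} T. Richarz: {\it A new approach to the geometric Satake equivalence}, preprint (2012); Doc. Math. 19 (2014), 209--246. References are to the preprint.

\bibitem{Zhu} X. Zhu: {\it Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. (2) 185 (2017), 403--492.

\end{thebibliography}
\end{document}
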